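\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mb}{\mathbf}
\newcommand{\X}{\mb X}
\newcommand{\Y}{\mb Y}
\newcommand{\I}{\mb I}
\newcommand{\y}{\mb y}
\newcommand{\g}{\mb g}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Dps}{\mathcal D_{\rm PS}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ob}{\mathcal O}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimality of Product Superposition for MIMO Broadcast Channels with Nested Coherence Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
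\maketitle

\begin{abstract}
This paper studies the $K$-receiver Rayleigh block-fading MIMO broadcast channel without transmit-side channel state information, where the coherence times are nested and only some receivers know their channels. A nested form of the product superposition of Li and Nosratinia is shown to attain the whole degrees of freedom (DoF) region whenever the receivers with fewer antennas than the transmitter share a coherence time. No other condition is placed on the antenna numbers or block lengths. Assuming the Kakeya maximal estimate, the same scheme attains the sum DoF for all parameters, and the whole region when slower and better informed receivers have at least as many antennas. A Kakeya-type input is shown to be unavoidable here. For one receiver with channel knowledge and one without, every remaining configuration admits a strictly better scheme, based on interference alignment. That scheme also disproves a published outer bound.
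\end{abstract}

\section{Introduction}

Without channel state information at the transmitter (CSIT), time sharing is DoF-optimal if all links fade alike and all receivers have channel state information (CSIR)~\cite{Huang,Vaze}. Li and Nosratinia~\cite{LN12} found that this fails when a \emph{static} receiver has CSIR and a \emph{dynamic} receiver does not. By multiplying the two signals they obtained the DoF region for $N_1\le N_2=M$ and $T\ge2N_1$. Here $M$, $N_1$ and $N_2$ count the transmit, dynamic and static antennas, and $T$ is the dynamic coherence time.

A pilot-based version~\cite{LN15} extends the gain to $N_1>N_2$. For $K$ receivers with nested coherence times, Fadel and Nosratinia~\cite{FN16} gave inner and outer bounds that meet in four special cases. They also treated single-antenna receivers with mixed CSIR~\cite{FN17}, finding the region for equal coherence times and otherwise placing the sum DoF between $1$ and $4/3$. Short blocks, mixed CSIR among many multiantenna receivers, and most cases of unequal coherence times were left open.

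We construct a \emph{nested product superposition} and prove the following.
\begin{itemize}
\item It attains the DoF region whenever all receivers with fewer than $M$ antennas have the same coherence time (Theorem~\ref{thm:main}). This covers any number of receivers with a common block length and any pattern of CSIR. It also covers two receivers with $M\le\max(N_1,N_2)$ and any nested block lengths.
\item Assuming the Kakeya maximal estimate, it attains the sum DoF for all parameters, and the whole region when the receivers are ordered by both antennas and channel knowledge (Theorem~\ref{thm:kak}). Conversely, a special case of this conclusion implies a Kakeya theorem for complex lines (Proposition~\ref{prop:nec}).
\item For one dynamic and one static receiver, it is strictly suboptimal in every case not covered above (Theorem~\ref{thm:align}). Transmit antennas beyond $\max(N_1,N_2)$ can therefore help, and the outer bound of~\cite{FN16} is false in general.
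\end{itemize}
In the last regime we find only part of the boundary of the region.

The converse reads an arbitrary input as a mixture of signals of different ranks, one for each power level. It uses three known ideas: the exchangeability of receive antennas~\cite{Huang,Vaze,FN16}, a channel enhancement that depends on the rate weights~\cite{TseYates}, and auxiliary output densities~\cite{LapMos,Ngo}. The alignment step is a form of blind interference alignment~\cite{Jafar,KeWang}.

Logarithms are natural. The conjugate transpose is $\mb A^\dag$, and $\preceq$ is the semidefinite order. The singular values of $\mb A$ are $\sigma_1(\mb A)\ge\sigma_2(\mb A)\ge\cdots$, padded with zeros. A standard Gaussian matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries.

Section~\ref{sec:model} gives the model. Sections~\ref{sec:nested} and~\ref{sec:align} present the two signaling methods, and the appendices contain the converse proofs.

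\section{System Model and Preliminaries}\label{sec:model}

A transmitter with $M$ antennas, average power $\rho$ and no CSIT sends independent messages to $K$ receivers. Receiver $k$ has $N_k$ antennas. In each of its fading blocks of $T_k$ slots it observes
\begin{equation}
\Y_k=\mb H_k\X+\mb W_k,
\end{equation}
where $\mb H_k$ and $\mb W_k$ are standard Gaussian and independent across blocks. A static receiver knows $\mb H_k$, and a dynamic receiver does not.

The distinct coherence times are $\tau_1<\dots<\tau_J$. Each divides the next, and the blocks are aligned. Static receivers have the longest coherence time $\tau_J$. The DoF region $\D$ is the closure of the set of limits $d_k=\lim_{\rho\to\infty}R_k(\rho)/\log\rho$ of achievable rates.

\subsection{Definitions}

\begin{definition}[Levels]
A \emph{block of level $l\le J$} is an aligned interval of $\tau_l$ slots. Its \emph{children} are the blocks of level $l-1$ inside it. A block of level $J$ is a \emph{frame}. The level $\lambda_k$ of receiver $k$ is $l$ if it is dynamic with $T_k=\tau_l$, and $J+1$ if it is static.
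\end{definition}

\begin{definition}[Rank profile]
A \emph{rank profile} assigns an integer $r_B$ to each block $B$ in a frame $F$, so that
\[
0\le r_B\le\min(M,c_B),\qquad r_{B'}\le r_B
\]
for every child $B'$ of $B$. Here $c_B=\tau_1$ at level $1$, and $c_B=\sum_{B'}r_{B'}$ at higher levels. Put $e_B=c_B-r_B$. We also attach to $F$ one formal block of level $J+1$, with $r=M$ and $e=r_F$. The level of $B$ is written $l(B)$.
\end{definition}

\begin{definition}[Saturation]
Receiver $k$ is \emph{saturated} if $N_k\ge M$, or if it is dynamic and $N_k\ge T_k-1$.
\end{definition}

\subsection{A Decoding Lemma}

\begin{lemma}\label{lem:dec}
Let $S$ be uniform on a fixed box or ball in $\C^q$. If an estimate $\hat S$ computed from $Y$ makes $\sqrt\rho\,\|\hat S-S\|$ bounded in probability, then $I(S;Y)\ge(q-o(1))\log\rho$.
\end{lemma}
\begin{proof}
Quantize $S$ to cells of side $\rho^{-1/2}\log\rho$. The cell has entropy $(q-o(1))\log\rho$. With probability tending to one, $\hat S$ confines it to $O(1)$ candidates. Apply Fano's inequality.
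\end{proof}

Suppose that the input in a frame is $\sqrt\rho$ times a bounded function of independent data symbols. Suppose also that each receiver recovers its symbols from its noiseless output by a map that is almost surely smooth there. By Lemma~\ref{lem:dec} and independent random coding across frames, each complex symbol then yields one DoF per frame. So achievability can be checked without noise.

\subsection{The Kakeya Maximal Estimate}

For $f$ on $\mathbb R^m$ and a unit vector $e$, let $f^*_\delta(e)$ be the supremum of the averages of $|f|$ over the $\delta$-neighborhoods of unit segments parallel to $e$. The Kakeya maximal estimate~\cite{Bourgain} states that, for all $m\ge2$, $\eta>0$ and $0<\delta\le1$,
\begin{equation}
\|f^*_\delta\|_{L^m(S^{m-1})}\le C_{m,\eta}\,\delta^{-\eta}\|f\|_{L^m(\mathbb R^m)}.\tag{K}
\end{equation}
It follows from the local smoothing conjecture~\cite{Sogge,Tao}. According to~\cite{Kulkarni}, a recent OpenAI manuscript settles the Kakeya conjecture in all dimensions by this route. We have not verified that manuscript, so we keep (K) as an explicit hypothesis. Only Theorem~\ref{thm:kak} and its consequences depend on it.

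\section{Nested Product Superposition}\label{sec:nested}

\subsection{A Toy Example}

Let $M=N_2=2$ and $N_1=1$. Both receivers are dynamic, with $T_1=T\ge2$ and $T_2=LT$, $L\ge3$. In short block $j$ send $\mb p_j[1,\mb s_j]$, where the row $\mb s_j$ holds $T-1$ symbols for receiver~1. Choose the columns $\mb p_j\in\C^2$ to form a second product,
\[
[\mb p_1,\dots,\mb p_L]=\mb P\,[\I_2,\mb S].
\]
Receiver~1 reads $\mb s_j$ as a ratio of its outputs. Receiver~2 sees $\mb H_2\mb P$ and $\mb H_2\mb P\mb S$, and so recovers $\mb S$. This gives
\[
(d_1,d_2)=\Big(1-\frac1T,\ \frac{2(L-2)}{LT}\Big).
\]
At the same $d_1$, the inner bound of~\cite{FN16} gives $d_2=(L-1)/(LT)$, which is smaller for $L\ge4$.

\subsection{Nested Superposition Signaling}

Choose a rank profile. Assign each block $B$, including the formal one, to at most one receiver $k$ with $\lambda_k\ge l(B)$, and set
\begin{equation}\label{eq:point}
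d_k=\frac1{\tau_J}\sum_{B\text{ assigned to }k}e_B\min(N_k,r_B).
\end{equation}
Let $\Dps$ be the set of nonnegative vectors dominated by a convex combination of these points. For weights $\mu_k\ge0$, the maximum of $\sum_k\mu_kd_k$ over $\Dps$ is
\begin{align}
\Phi(\mu)&=\frac1{\tau_J}\max_{\text{profiles}}\sum_Be_B\,\phi_{l(B)}(r_B),\label{eq:Phi}\\
\phi_l(r)&=\max_{k:\,\lambda_k\ge l}\mu_k\min(N_k,r),\nonumber
\end{align}
where an empty maximum is zero.

\begin{theorem}\label{thm:ach}
For all parameters, $\Dps\subseteq\D$.
\end{theorem}
\begin{proof}
For each block of level at most $J$, fix an $r_B\times e_B$ matrix such that, after $\I_{r_B}$ is prepended, any $r_B$ columns are linearly independent. Form $\mb S_B$ by adding small data symbols for the assigned receiver $k$ to its first $\min(N_k,r_B)$ rows. For the frame, fix an $M\times r_F$ matrix of full column rank. Form $\mb P_F$ by adding small data symbols to its first $\min(N_k,M)$ rows, where $k$ is the receiver assigned to the formal block.

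Now descend through the levels. The $c_B$ columns of
\[
\mb P_B\,[\I_{r_B},\mb S_B]
\]
are handed to the children in order, and the $r_{B'}$ columns given to $B'$ form $\mb P_{B'}$. At level $1$ they are transmitted, scaled to meet the power constraint. Since $r_{B'}\le r_B$, every $\mb P_B$ has full column rank. By induction, all columns of $\mb P_B[\I,\mb S_B]$ are transmitted in known slots of $B$.

The receiver assigned to $B$ has a constant channel on $B$, so it sees $\mb H_k\mb P_B$ and $\mb H_k\mb P_B\mb S_B$. The first $\min(N_k,r_B)$ columns of $\mb H_k\mb P_B$ are almost surely linearly independent, so it recovers its data. The static receiver recovers its data from $\mb H_k\mb P_F$ in the same way. Lemma~\ref{lem:dec} gives~\eqref{eq:point}, and time sharing gives the rest.
\end{proof}

\subsection{Degrees of Freedom Region}

\begin{theorem}\label{thm:main}
If all unsaturated receivers have the same coherence time, then $\D=\Dps$. Moreover, for fixed positive weights, all achievable rates satisfy
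\[
\sum_k\mu_kR_k\le\Phi(\mu)\log\rho+O(\log\log\rho).
\]
\end{theorem}
\begin{proof}
See Appendices~\ref{app:one} and~\ref{app:main}.
\end{proof}

In the toy example only receiver~1 can be unsaturated. Evaluating~\eqref{eq:Phi} at $\mu=(1,0)$ and $(2,1)$ shows that the exact region is $d_1\le1-1/T$, $2d_1+d_2\le2-4/(LT)$.

\begin{corollary}[Common block length]
If $T_k=T$ for all $k$, then $\D$ consists of the $d\ge0$ such that, for all $\mu\ge0$,
\begin{multline*}
T\sum_k\mu_kd_k\le\max_{0\le r\le\min(M,T)}\Big[(T-r)\max_k\mu_k\min(N_k,r)\\
+r\max_{k\ \mathrm{static}}\mu_k\min(N_k,M)\Big].
\end{multline*}
\end{corollary}
\begin{proof}
Take $J=1$ in Theorem~\ref{thm:main}.
\end{proof}

In this case it is optimal to serve at most two receivers at a time. Such pairing was suggested as an achievable strategy in the conclusion of~\cite{LN12}.

We call the following case the \emph{static--dynamic channel}: receiver~1 is dynamic with coherence time $T$, and receiver~2 is static with coherence time $LT$, $L\ge1$. Put $N_2^*=\min(M,N_2)$.

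\begin{corollary}\label{cor:two}
For the static--dynamic channel, $\Dps$ is generated by $(0,N_2^*)$ and the points
\begin{equation}\label{eq:two}
\Big(r\big(1-\tfrac rT\big),\ \tfrac rT N_2^*\Big),\qquad0\le r\le\min(M,N_1,T).
\end{equation}
It equals $\D$ if $L=1$, or $N_2\ge M$, or $N_1\ge\min(M,T-1)$.
\end{corollary}
\begin{proof}
The levels above $1$ give receiver~2 at most $N_2^*$ symbols per unit of level-1 rank, with equality when $r_F$ is as large as possible. A level-1 block of rank $r\le N_1$ assigned to receiver~1 thus gives~\eqref{eq:two}. For $r>N_1$ it gives a mixture of the point $r=N_1$ and $(0,N_2^*)$. Blocks assigned to receiver~2 give at most $(0,N_2^*)$, which is attained at $r=\min(M,T)$. The last claim is Theorem~\ref{thm:main}.
\end{proof}

This covers $M=\max(N_1,N_2)$, the standing antenna assumption of~\cite{LN12}, for every $T$. Ranks above $T/2$ are useless on a single link~\cite{ZT}, but they matter here. For $M=N_1=N_2=3$ and $T=4$, rank $3$ gives $(3/4,9/4)$. Ranks up to $2$ and time sharing give only $(3/4,15/8)$.

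We now allow unsaturated receivers with different coherence times.

\begin{theorem}\label{thm:kak}
Assume {\rm(K)}.
\begin{enumerate}
\item[(a)] For all parameters, the sum DoF is $\Phi(1,\dots,1)$.
\item[(b)] If $N_1\le\dots\le N_K$ and $\lambda_1\le\dots\le\lambda_K$, then $\D=\Dps$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:kak}.
\end{proof}

Under (K), this closes the gap between $1$ and $4/3$ in~\cite{FN17} for nested blocks. The next result explains why a Kakeya estimate is involved.

\begin{proposition}\label{prop:nec}
Suppose that some compact subset of $\C^{q+1}$ contains a unit disc in every complex direction and has upper Minkowski dimension less than $2q+2$. Then the static--dynamic channel with $M=L=2$ and $N_1=N_2=1$ has sum DoF greater than $\Phi(1,1)=1$ for all large $T$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:nec}.
\end{proof}

\section{Aligned Product Superposition}\label{sec:align}

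When the faster receiver has more antennas, its signal can be repeated across short blocks. The repetitions give it new equations, while they coincide at the slower receiver.

\subsection{A Toy Example}

Let $M=3$, $N_1=2$, $N_2=1$, with two dynamic receivers and $T_2=2T_1=2T$. Let $\mb e_1$ be the first unit column. In the two short blocks send
\[
[\I_3,\ \mb Z]\qquad\text{and}\qquad[\I_3+\mb e_1\mb a,\ \mb Z+\mb e_1\mb c].
\]
The matrix $\mb Z$ is for receiver~1, and the small rows $\mb a,\mb c$ are for receiver~2. Receiver~2 learns its channel from $\I_3$, subtracts the two blocks, and recovers $T$ symbols. For each column of $\mb Z$, receiver~1 gets two equations from the first block. It gets a third from the second block after nulling the direction $\mb e_1$, as checked in the proof below. Hence
\[
(d_1,d_2)=\Big(\frac{3(T-3)}{2T},\ \frac12\Big)
\]
is achievable, and $d_1/2+d_2>1$ for $T\ge10$.

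The outer bound in~\cite[Theorem~3]{FN16} implies $d_1/2+d_2\le1$ for this channel. So that bound fails here, as does the lemma behind it, which asserts that lengthening all coherence times to the longest one cannot shrink the region. None of our proofs uses them.

\subsection{Aligned Superposition Signaling}

\begin{theorem}\label{thm:align}
In the static--dynamic channel, let $L\ge2$ and $N_2<N_1<r^*$, where $r^*=\min(M,T-1)$. For every integer $r$ with
\[
N_1<r\le\min\{r^*,\ N_1+(L-1)(N_1-N_2)\},
\]
the pair
\begin{equation}\label{eq:al}
\Big(\frac{r(T-r)}{LT},\ N_2\Big(1-\frac{T-r}{LT}\Big)\Big)
\end{equation}
is achievable and lies outside $\Dps$. All achievable pairs satisfy $d_1/r^*+d_2/N_2\le1$. Thus, when $r=r^*$ is allowed, the segment from~\eqref{eq:al} to $(0,N_2)$ lies on the boundary of $\D$.
\end{theorem}
\begin{proof}
Use $r$ transmit antennas, and let $\mb A$ be the first $N_2$ columns of $\I_r$. Put $\mb P_j=\I_r+\mb A\mb E_j$ with $\|\mb E_j\|\le1/2$, and send
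\begin{align*}
\X_1&=[\mb P_1,\ \mb P_1\mb Z],\\
\X_j&=[\mb P_j,\ \mb P_1\mb Z+\mb A\mb C_j],\qquad2\le j\le L.
\end{align*}
The $r\times(T-r)$ matrix $\mb Z$ is for receiver~1, and the $\mb E_j,\mb C_j$ are for receiver~2. Since $\mb H_2\mb A$ is invertible, receiver~2 recovers each $\mb E_j$ directly and each $\mb C_j$ by subtraction.

In block $j$, receiver~1 learns the equivalent channel $\mb G_j=\mb H_{1,j}\mb P_j$. Every $\mb P_j$ acts as the identity modulo the column space of $\mb A$. So the receiver has $\mb G_1\mb Z$ and $\mb G_j(\mb Z+\mb A\mb C_j')$ for some matrices $\mb C'_j$.

Given the data, the $\mb G_j$ are independent and have densities. A column $\mb z$ that solves the homogeneous system lies in $\ker\mb G_j+\operatorname{col}\mb A$ for all $j\ge2$. These are generic subspaces of codimension $N_1-N_2$ containing $\operatorname{col}\mb A$. Their intersection has dimension
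\[
\max\{N_2,\ r-(L-1)(N_1-N_2)\}\le N_1,
\]
so it meets $\ker\mb G_1$ only in zero. Each $\mb G_j\mb A$ also has full column rank. Least squares therefore recovers $\mb Z$, and counting symbols gives~\eqref{eq:al}.

This pair has $d_1>0$ and $d_1/r+d_2/N_2=1$, whereas $\Dps$ satisfies $d_1/N_1+d_2/N_2\le1$. For the outer bound, give receiver~1 $M$ antennas and apply Corollary~\ref{cor:two}.
\end{proof}

\begin{corollary}
Assume {\rm(K)}. For the static--dynamic channel, $\D\ne\Dps$ if and only if $L\ge2$ and $N_2<N_1<\min(M,T-1)$.
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:two}, Theorem~\ref{thm:kak}(b), and Theorem~\ref{thm:align} with $r=N_1+1$.
\end{proof}

\section{Conclusion}

Nested product superposition attains the DoF region whenever the unsaturated receivers share a coherence time. Under the Kakeya maximal estimate it is also optimal for ordered receivers, and it always attains the sum DoF. For one static and one dynamic receiver, these results identify exactly when alignment does better. The full region in that alignment regime remains open. So do the $K$-receiver configurations outside Theorems~\ref{thm:main} and~\ref{thm:kak}(b), and coherence times that are not nested.

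\appendices

\section{The Information Carried by One Antenna}\label{app:one}

\subsection{Notation and Statement}

Fix a code of $n$ frames. Let $\X$ be its input and $\X_B$ the part sent in block $B$. The symbol $\epsilon$ denotes a term $O(\log\log\rho)$ that is uniform in $n$ and in the code. The error bounds below are concave in the mean energy of a frame. By Jensen's inequality we may therefore write them in terms of $\rho$.

An \emph{antenna of level $l\le J$} is an output $\y=\g\X+\mb w$ whose standard Gaussian row $\g$ is redrawn in each block of level $l$. An antenna of level $J+1$ is the pair $(\y,\g)$ for an antenna of level $J$. Receiver $k$ consists of $N_k$ antennas of level $\lambda_k$. We introduce further antennas freely, all independent given $\X$.

The letters $U$ and $Z$ denote side information that is independent of the new antennas given $\X$. Then
\begin{equation}\label{eq:mono}
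\begin{aligned}
I(\X;\y|U)&=h(\y|U)-h(\y|\X),\\
I(\X;\g|\y,U)&=h(\g|\y,U)-h(\g|\y,\X),
\end{aligned}
\end{equation}
and neither quantity increases when $U$ is enlarged.

For $s\ge0$, let $r_B(s)$ count the squared singular values of $\X_B$ above $e^s$, with one exception. If any block of a frame has a squared singular value in $(e^s/\tau_J,e^s]$, set the ranks of all actual blocks of that frame to zero. The exceptional $s$ have measure $O(1)$ per frame.

For each $s$ these numbers form a rank profile. Indeed, deleting columns does not increase singular values, so $r_{B'}\le r_B$. For nonexceptional $s$, each $\X_{B'}$ is within squared operator norm $e^s/\tau_J$ of a matrix of rank $r_{B'}$. Hence $\X_B$ is within squared operator norm $e^s$ of a matrix of rank at most $c_B$, and $r_B\le c_B$.

Summing over all $n$ frames, define
\[
\Delta_l(w)=\E\int_0^\infty\sum_{l(B)=l}e_B(s)\,1\{r_B(s)>w\}\,ds.
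\]
Then $\Delta_l(w)=0$ for $w\ge M$, and $\Delta_{J+1}(w)$ is constant for $w<M$. The ranks in a frame $F$ vanish once $e^s$ exceeds the energy of $\X_F$. So~\eqref{eq:Phi} and Jensen's inequality give
\begin{multline}\label{eq:budget}
\E\int_0^\infty\sum_Be_B(s)\,\phi_{l(B)}(r_B(s))\,ds\\
\le n\tau_J\Phi(\mu)\log(1+\tau_J\rho).
\end{multline}

Given an integer $w\ge0$ for a block $B$, put
\begin{gather*}
s_B=\log\big(1+\sigma_{w+1}^2(\X_B)\big),\\
\Sig_B=\X_B^\dag\X_B+\I,\qquad\mb D_B=\X_B^\dag\X_B+e^{s_B}\I.
\end{gather*}
We say that $Z$ \emph{resolves rank $w$ at level $l\le J$} if, for each block $B$ of that level, it contains
\begin{equation}\label{eq:res}
\mb Z_B=\mb G\X_B+\sigma\mb W,\qquad\sigma\in\{1,e^{s_B/2}\}.
\end{equation}
Here $\mb G$ and $\mb W$ are standard Gaussian with $w$ rows and are independent of $\X$. Any $w$ antennas of level at least $l$ do this. Let $\G_{l,w}$ be a fresh independent family of observations~\eqref{eq:res}, one per block of level $l$, with $\sigma=e^{s_B/2}$.

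\begin{lemma}\label{lem:add}
Let $Z$ contain $w_l$ antennas of level at least $l$, for each $l\le J+1$.
\begin{enumerate}
\item[(a)] A new antenna of level $j\le J$ satisfies
\[
I(\X;\y|Z,U)\le\sum_{l\le j}\Delta_l(w_l)+n\epsilon.
\]
\item[(b)] For a new antenna of level $J$,
\[
I(\X;\g|\y,Z,U)\le\Delta_{J+1}(w_{J+1})+n\epsilon.
\]
\item[(c)] If $w\le w_l$, then $I(\X;\G_{l,w}|Z,U)\le n\epsilon$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:add}}

\emph{Step 1: estimating $\mb D_B$.} Given~\eqref{eq:res}, let $\hat{\mb D}_B=\mb Z_B^\dag\mb Z_B+e^{\lceil s_B\rceil}\I$. We claim that
\begin{equation}\label{eq:cmp}
\kappa^{-1}\mb D_B\preceq\hat{\mb D}_B\preceq\kappa\mb D_B,\qquad\E\log\kappa=O(1).
\end{equation}
For any vector $\mb v$,
\[
\|\mb Z_B\mb v\|\le\|\mb G\|\,\|\X_B\mb v\|+\|\mb W\|e^{s_B/2}\|\mb v\|,
\]
which gives the upper bound. For the lower bound, let $\boldsymbol\Theta$ hold the leading $\min(w,M,|B|)$ left singular vectors of $\X_B$. The part of $\X_B\mb v$ orthogonal to them has norm at most $e^{s_B/2}\|\mb v\|$. Therefore
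\[
\|\boldsymbol\Theta^\dag\X_B\mb v\|\le\frac{\|\mb Z_B\mb v\|+(\|\mb G\|+\|\mb W\|)e^{s_B/2}\|\mb v\|}{\sigma_{\min}(\mb G\boldsymbol\Theta)}.
\]
Given $\X$, the matrix $\mb G\boldsymbol\Theta$ is standard Gaussian with at least as many rows as columns. The logarithm of its least singular value is integrable, which proves~\eqref{eq:cmp}. For $w=0$ the claim is immediate.

\emph{Step 2: an entropy bound.} Use one $\kappa$ for the whole frame, with $\log\kappa$ a nonnegative integer. Let $\Gamma$ list $\log\kappa$ and the integers $\lceil s_B\rceil$ of the frame. Their means are $O(\log\rho)$, so $H(\Gamma)\le\epsilon$.

Let $\Om\succ0$ be a sum of inverses of resolved matrices $\mb D_B$ or of their principal submatrices, padded with zeros. By~\eqref{eq:cmp}, $(Z,\Gamma)$ determines a matrix $\hat\Om$ with $\kappa^{-2}\Om\preceq\hat\Om\preceq\Om$. Let $\mb z$ be a row, independent of $(Z,\Gamma)$ given $\X$, with $\E[\mb z\Om\mb z^\dag]=O(1)$. Bounding its entropy by the cross entropy with $\mathcal{CN}(0,\hat\Om^{-1})$ gives
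\begin{equation}\label{eq:ent}
h(\mb z|Z)\le H(\Gamma)+h(\mb z|Z,\Gamma)\le-\E\log\det\Om+\epsilon.
\end{equation}
Each row of $\G_{l,w}$ is $\mathcal{CN}(0,\mb D_B)$ given $\X$. Taking $\Om=\mb D_B^{-1}$ proves (c).

\emph{Step 3: proof of (a).} Use $w=w_l$ on blocks of level $l$. For a block $B$ of level at most $j$, let
\[
\Om_B=\sum_{B''\subseteq B}\mb D_{B''}^{-1},
\]
where the sum runs over $B$ and all its descendants. Since $\Sig_{B''}\preceq\mb D_{B''}$, we have $\tr(\Om_B\Sig_B)\le J\tau_J$. In particular $\Om_B^{-1}\succeq\Sig_B/(J\tau_J)$.

On a block of level $j$, the new output is $\mathcal{CN}(0,\Sig_B)$ given $\X$. By~\eqref{eq:mono} and~\eqref{eq:ent},
\begin{equation}\label{eq:gam}
I(\X;\y|Z,U)\le\sum_{l(B)=j}\E\gamma_B+n\epsilon,
\end{equation}
where $\gamma_B=-\log\det(\Om_B\Sig_B)$. To bound $\gamma_B$, note that for $s\ge0$
\begin{equation}\label{eq:ell}
\ell_B(s):=\log\det(\I+e^{-s}\X_B^\dag\X_B)=\int_s^\infty r_B+O(1).
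\end{equation}
At level $1$,
\[
\gamma_B=\tau_1s_B+\ell_B(s_B)-\ell_B(0)=\int_0^{s_B}e_B+O(1).
\]
At higher levels, $\Om_B=\mb C^{-1}+\mb D_B^{-1}$ with $\mb C=\bigoplus_{B'}\Om_{B'}^{-1}$. Thus
\[
\det\Om_B=\frac{\det(\mb C+\mb D_B)}{\det\mb C\,\det\mb D_B}.
\]
Also $\mb C+\mb D_B\succeq(J\tau_J)^{-1}\bigoplus_{B'}(\X_{B'}^\dag\X_{B'}+e^{s_B}\I)$. It follows that
\begin{align*}
\gamma_B&\le\sum_{B'}\big[\gamma_{B'}+\ell_{B'}(0)-\ell_{B'}(s_B)\big]\\
&\qquad-\big[\ell_B(0)-\ell_B(s_B)\big]+O(1)\\
&=\sum_{B'}\gamma_{B'}+\int_0^{s_B}e_B+O(1).
\end{align*}
Outside a set of measure $O(1)$, the condition $s<s_B$ is equivalent to $r_B(s)>w$. Induction on the level and~\eqref{eq:gam} prove (a).

\emph{Step 4: proof of (b).} By~\eqref{eq:mono}, the left side is at most
\[
I(\g;\y|\X)=\sum_F\E\ell_F(0)=\Delta_{J+1}(0)+O(n).
\]
This settles the case $w_{J+1}<M$. Otherwise, in each frame $Z$ contains $\Y_0=\mb H_0\X_F+\mb W_0$ together with the square matrix $\mb H_0$. The row $\y-\g\mb H_0^{-1}\Y_0$ is then pure noise, so
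\[
I(\X;\y,\g|Z,U)\le n\tau_J\E\log(1+\|\g\mb H_0^{-1}\|^2)=O(n).
\]
This completes the proof.\hfill$\square$

\medskip
For a collection $\Ob$ of antennas, let $w_l(\Ob)$ count those of level at least $l$, and put
\begin{equation}\label{eq:V}
V(\Ob)=\E\int_0^\infty\sum_Be_B(s)\min\{w_{l(B)}(\Ob),r_B(s)\}\,ds.
\end{equation}
Raising $w_l$ by one raises $V$ by $\Delta_l(w_l)$. Suppose that $\Ob'$ arises from $\Ob$ by a bounded number of steps, each of which adds an antenna or reveals the fading of a level-$J$ antenna. Then Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:inc}
I(\X;\Ob'|U)-I(\X;\Ob|U)\le V(\Ob')-V(\Ob)+n\epsilon.
\end{equation}

Finally, let $U_k$ denote the first $k$ messages, with $U_0$ empty. If $\Ob$ contains a copy of receiver $k$, Fano's inequality gives
\begin{equation}\label{eq:fano}
n\tau_JR_k\le I(\X;\Ob|U_{k-1})-I(\X;\Ob|U_k)+o(n).
\end{equation}
The term $o(n)$ is omitted below.

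\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We may give every saturated receiver at least $M$ antennas, because this does not change $\Phi$. Indeed, suppose that $k$ is dynamic, $l(B)\le\lambda_k$ and $r_B>N_k\ge T_k-1$. Since $r_B\le c_B\le|B|\le T_k$, we then have $e_B=0$.

Let $\tau_c$ be the coherence time of the unsaturated receivers, with $c=J$ if there are none.

\subsection{Fractional Numbers of Antennas}

Take reals $a\ge b\ge0$, with $b=0$ unless $c=J$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$. The random collection $\A(a,b)$ includes the $i$th antenna of level $c$ if $i-1+\xi_i\le a$. It reveals that antenna's fading if $i-1+\xi_i\le b$. The number of antennas is $\lfloor a\rfloor$ or $\lceil a\rceil$, with mean $a$, and likewise for $b$. Mutual informations are conditioned on $\xi$, and $V$ is averaged over $\xi$.

\begin{lemma}\label{lem:scale}
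For $\theta\ge1$,
\[
I(\X;\A(\theta a,\theta b)|U)\le\theta\,I(\X;\A(a,b)|U).
\]
\end{lemma}
\begin{proof}
The function $\psi(a,b)=I(\X;\A(a,b)|U)$ is continuous and piecewise polynomial, with $\psi(0,0)=0$. Away from integers,
\[
\partial_a\psi=I(\X;\y|\A',U),\qquad\partial_b\psi=I(\X;\g|\y,\A'',U).
\]
Here $(\y,\g)$ is a new antenna, and $\A'$ and $\A''$ are $\A(a,b)$ with antenna $\lceil a\rceil$ or antenna $\lceil b\rceil$ removed. After relabeling, they are distributed as
\begin{align*}
\A'&=\A\big(\lceil a\rceil-1,\ \min\{b,\lceil a\rceil-1\}\big),\\
\A''&=\A\big(\max\{a,\lceil b\rceil\}-1,\ \lceil b\rceil-1\big).
\end{align*}
Both collections grow with $(a,b)$. By~\eqref{eq:mono}, both derivatives are nonincreasing along each ray from the origin. Hence $\psi$ is concave on that ray.
\end{proof}

\subsection{The Weighted Sum Rate}

Order the receivers so that $\mu_1\ge\dots\ge\mu_K>0$. Among the first $k$ receivers, define:
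\begin{itemize}
\item $\mathcal F_k$, all antennas of the saturated ones;
\item $a_k$, the largest $\mu_iN_i$ of an unsaturated one;
\item $b_k$, the largest $\mu_iN_i$ of an unsaturated static one.
\end{itemize}
Put
\begin{align*}
\Ob_k&=\mathcal F_k\cup\A(a_k/\mu_k,\ b_k/\mu_k),\\
\Ob_k^-&=\mathcal F_{k-1}\cup\A(a_{k-1}/\mu_k,\ b_{k-1}/\mu_k).
\end{align*}
Then $\Ob_1^-$ is empty, $\Ob_k^-\subseteq\Ob_k$, and $\Ob_k$ contains a copy of receiver $k$. For $k\ge2$, apply Lemma~\ref{lem:scale} with $\theta=\mu_{k-1}/\mu_k$, conditionally on $\mathcal F_{k-1}$. This gives
\[
\mu_kI(\X;\Ob_k^-|U)\le\mu_{k-1}I(\X;\Ob_{k-1}|U).
\]
Combining this with~\eqref{eq:fano} and~\eqref{eq:inc},
\begin{align}
n\tau_J\sum_k\mu_kR_k&\le\sum_k\mu_k\big[I(\X;\Ob_k|U_{k-1})-I(\X;\Ob_k^-|U_{k-1})\big]\nonumber\\
&\le\sum_k\mu_k\big[V(\Ob_k)-V(\Ob_k^-)\big]+n\epsilon.\label{eq:chain}
\end{align}

Fix a level $l$ and an integer $r\le M$. Let
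\[
v_k=\max\{\mu_iN_i:\ i\le k,\ \lambda_i\ge l\},\qquad v_0=0,
\]
reading $N_i=\infty$ for saturated receivers. The function $\min(\cdot,r)$ is linear between integers, so
\begin{align*}
\mu_k\E_\xi\min\{w_l(\Ob_k),r\}&=\min(v_k,\mu_kr),\\
\mu_k\E_\xi\min\{w_l(\Ob_k^-),r\}&=\min(v_{k-1},\mu_kr).
\end{align*}
The difference is the length of $(v_{k-1},v_k]\cap(0,\mu_kr]$. These intervals are disjoint. If the $k$th one is nonempty, then $\lambda_k\ge l$ and $v_k=\mu_kN_k$, so it lies in $(0,\phi_l(r)]$. Their total length is therefore at most $\phi_l(r)$.

By~\eqref{eq:V}, the sum in~\eqref{eq:chain} is at most the left side of~\eqref{eq:budget}. Letting $n\to\infty$ proves the rate bound. It holds for all positive weights, so $\D\subseteq\Dps$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:kak}}\label{app:kak}

\subsection{An Entropy Form of the Kakeya Estimate}

The following lemma is a continuous relative of the entropy form of the arithmetic Kakeya conjecture~\cite{GR}.

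\begin{lemma}\label{lem:K}
Assume {\rm(K)} and let $0<\eta\le1$. Let $Q,P\in\C^q$ be jointly distributed with finite second moments, and let $Q$ have a density. Let $t$ be uniform on $[1,1+\eta]$ and $W$ standard Gaussian, independent of each other and of $(Q,P)$. Then
\[
h(Q)\le h(Q+tP+W|t)+\eta\E\log(1+\|Q\|)+C_{q,\eta}.
\]
\end{lemma}
\begin{proof}
Let $m=2q+1$, and let $p(x|t)$ be the density of $Q+tP+W$ given $t$. Put $\Psi(t,x)=p(x|t)^{1/m}$ for $t\in[1,1+\eta]$, and zero otherwise. Then $\|\Psi\|_m\le1$. Define
\[
\Psi^*(a)=\sup_{b\in\C^q}\E\,\Psi(t,a+tb+W).
\]
We claim that, for $R\ge1$,
\begin{equation}\label{eq:max}
\int_{\|a\|\le R}\Psi^*(a)^m\,da\le C_{q,\eta}R^{\eta/2}.
\end{equation}
The Gaussian density is bounded by a summable combination of indicators of unit balls. By Minkowski's inequality and translation of $\Psi$, it suffices to treat $W$ uniform on the unit ball.

Set $\delta=1/R$ and $f(u,z)=\Psi(1/u,Rz/u)$ for $u\in[1/2,1]$, with $f=0$ otherwise. Then $\|f\|_m^m\le C\delta^{2q}$, and with $u=1/t$,
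\[
\Psi(t,a+tb+W)=f\big(u,\ \delta(ua+b+uW)\big).
\]
The arguments of $f$ lie within $\delta$ of a unit segment parallel to $(1,\delta a)$, and their density is $O(\delta^{-2q})$. So $\Psi^*(a)\le Cf_\delta^*(e)$ for that direction $e$. Since $da\le C\delta^{-2q}de$, estimate (K) in $\mathbb R^m$ gives~\eqref{eq:max}.

Summing over dyadic $R$ shows that
\[
\nu(a)=\Psi^*(a)^m(1+\|a\|)^{-\eta}/C'_{q,\eta}
\]
has integral at most one. Hence $h(Q)\le-\E\log\nu(Q)$. By Jensen's inequality,
\[
\E\big[\log p(Q+tP+W|t)\,\big|\,Q,P\big]\le m\log\Psi^*(Q).
\]
The last two bounds prove the lemma.
\end{proof}

\subsection{Promoting an Antenna}

From now on $\epsilon$ denotes a term $o(\log\rho)$, uniform in $n$ and in the code.

\begin{lemma}\label{lem:prom}
Assume {\rm(K)}. Let $Z$ resolve rank $w$ at level $l$, where $2\le l\le J$. New antennas $\y$ of level $l-1$ and $\y'$ of level $l$ satisfy
\[
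I(\X;\y'|Z,U)\le I(\X;\y|Z,U)+\Delta_l(w)+n\epsilon.
\]
\end{lemma}
\begin{proof}
Replace $\y$ by $\y'$ on one level-$l$ block at a time. By the chain rule it suffices to treat a single block $B$, conditioned on a variable $U'$ made of $Z$, $U$ and the outputs on all other blocks. From here on $\y$ and $\y'$ denote the outputs on $B$.

Let $\bar\Sig$ and $\bar{\mb D}$ be the block-diagonal parts of $\Sig_B$ and $\mb D_B$ with respect to the children of $B$. Write $\y=\y^0+\mb w$, where $\mb w$ is the noise. Take $t$ uniform on $[1,1+\eta]$ and a fresh standard Gaussian row $\mb w'$, and put
\[
\y_t=\y'+t(\y^0-\y')+\mb w,\qquad\mb d=\y^0+e^{s_B/2}\mb w'.
\]

\emph{Upper bound on $h(\y_t|t,U')$.} Given $\X$ and $t$, the row $\y_t$ is centered Gaussian. Since $\Sig_B\preceq\tau_J\bar\Sig$, its covariance lies between $\bar\Sig$ and $(1+C\eta)\bar\Sig$. Its density is thus at least $1-\theta$ times that of $\y$, where $\theta=1-(1+C\eta)^{-|B|}=O(\eta)$.

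So $\y_t$ is a mixture, selected by an independent coin, of $\y$ and a remainder $\y''$ with $\theta\E\|\y''\|^2\le\E\|\y_t\|^2$. Bound $h(\y'')$ by the Gaussian entropy and use $h(\y|U')\ge0$. This gives
\begin{equation}\label{eq:up}
h(\y_t|t,U')\le h(\y|U')+C\eta\log\rho+O(1),
\end{equation}
with $C$ independent of $\eta$.

\emph{Lower bound on $h(\y_t|t,U')$.} We have
\begin{equation}\label{eq:split}
h(\y_t|t,U')=h(\y_t|\mb d,t,U')+I(\y_t;\mb d|t,U').
\end{equation}
Given $\X$, the row $\mb d$ is $\mathcal{CN}(0,\bar{\mb D})$ and is independent of $\y'$. Applying~\eqref{eq:ent} with $\Om=\bar{\mb D}^{-1}$ gives
\[
I(\y';\mb d|U')\le I(\X;\mb d|U')\le\epsilon.
\]
Now apply Lemma~\ref{lem:K} conditionally on $(\mb d,U')$, with $Q=\y'$ and $P=\y^0-\y'$:
\[
h(\y_t|\mb d,t,U')\ge h(\y'|U')-\eta\log\rho-C_\eta-\epsilon.
\]
Next, the row
\[
\mb d-\y_t/t=e^{s_B/2}\mb w'+(1-1/t)\y'-\mb w/t
\]
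has covariance at most $3\mb D_B$ given $\X$. By~\eqref{eq:ent}, $h(\mb d|\y_t,t,U')\le\E\log\det\mb D_B+\epsilon$. Since $h(\mb d|U')\ge h(\mb d|\X)$, we obtain from~\eqref{eq:ell}
\[
I(\y_t;\mb d|t,U')\ge\E\log\frac{\det\bar{\mb D}}{\det\mb D_B}-\epsilon\ge\E\int_{s_B}^\infty e_B-\epsilon.
\]

Combine these bounds with~\eqref{eq:up} and~\eqref{eq:split}. As $\eta$ is arbitrary,
\[
h(\y'|U')-h(\y|U')\le-\E\int_{s_B}^\infty e_B+\epsilon.
\]
On the other hand, $h(\y|\X)-h(\y'|\X)=\E\int_0^\infty e_B+O(1)$. The mutual information therefore grows by at most $\E\int_0^{s_B}e_B+\epsilon$. Summing over the blocks proves the lemma.
\end{proof}

Lemma~\ref{lem:add}(b) is the corresponding bound for promotion from level $J$ to level $J+1$. Thus~\eqref{eq:inc} now also holds when some of the steps promote an antenna by one level.

\subsection{Proof of Part (a)}

Order the receivers so that $\lambda_1\le\dots\le\lambda_K$. Let $\Ob_0$ be empty, and let $\Ob_k$ be a collection with
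\[
w_l(\Ob_k)=\max\{N_i:\ i\le k,\ \lambda_i\ge l\}.
\]
It contains $N_k$ antennas of level exactly $\lambda_k$, and it arises from $\Ob_{k-1}$ by additions and promotions. By~\eqref{eq:fano} and~\eqref{eq:inc},
\begin{align*}
n\tau_J\sum_kR_k&\le\sum_k\big[I(\X;\Ob_k|U_{k-1})-I(\X;\Ob_{k-1}|U_{k-1})\big]\\
&\le V(\Ob_K)+n\epsilon.
\end{align*}
Here $V(\Ob_K)$ is the left side of~\eqref{eq:budget} for unit weights. Together with Theorem~\ref{thm:ach}, this proves (a).

\subsection{Proof of Part (b)}

Replacing $\mu_k$ by $\max_{i\ge k}\mu_i$ changes no $\phi_l$ and does not lower the weighted sum rate. So assume $\mu_1\ge\dots\ge\mu_K>0$. Let $\y_1,\dots,\y_{N_k}$ be the antennas of receiver $k$, including their fading if it is static. Define
\[
m_{k,i}(U)=I(\X;\y_i|\y_{<i},U),\quad f_k(U)=\frac1{N_k}\sum_{i\le N_k}m_{k,i}(U).
\]
Set $f_0=0$ and $N_0=\lambda_0=0$. For $j<k$ write
\[
\Delta_{jk}(i)=\sum_{\lambda_j<l\le\lambda_k}\Delta_l(i-1).
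\]

We need two inequalities. First, promote the antennas of receiver $k-1$ to level $\lambda_k$, one antenna after another. This gives
\begin{equation}\label{eq:group}
\sum_{i\le N_{k-1}}m_{k,i}(U)\le\sum_{i\le N_{k-1}}\big[f_{k-1}(U)+\Delta_{k-1,k}(i)\big]+n\epsilon.
\end{equation}
Second, for $0\le j<k$ and $i>N_j$,
\begin{equation}\label{eq:single}
m_{k,i}(U)\le f_j(U)+\Delta_{jk}(i)+n\epsilon.
\end{equation}
If $j=0$ or $i>M$, this follows from Lemma~\ref{lem:add}. Otherwise let $\G$ collect the families $\G_{l,i-1}$ for $l\le\min(\lambda_k,J)$. By Lemma~\ref{lem:add}(c), exchangeability and~\eqref{eq:mono},
\begin{align*}
m_{k,i}(U)&\le I(\X;\y_i|\y_{<i},\G,U)+n\epsilon\\
&\le\frac1{N_j}I(\X;\y_{\le N_j}|\G,U)+n\epsilon.
\end{align*}
The variable $\G$ resolves rank $i-1$ at each of these levels, and $\Delta_{J+1}(i-1)=\Delta_{J+1}(0)$. So promoting an antenna from level $\lambda_j$ to level $\lambda_k$ costs at most $\Delta_{jk}(i)+n\epsilon$, given $\G$. Promoting all $N_j$ antennas bounds the last display by $f_j(\G,U)+\Delta_{jk}(i)+n\epsilon$. Dropping $\G$ proves~\eqref{eq:single}.

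Call receiver $k$ \emph{active} at $v>0$ if $v\le\mu_kN_k$. Let $j=j(k,v)$ be the last active receiver before $k$, or $0$ if there is none, and let $i=\lceil v/\mu_k\rceil$. If $v\le\mu_kN_{k-1}$, then $j=k-1$. For larger $v$ we have $i>N_{k-1}\ge N_j$. Using~\eqref{eq:group} on the first range and~\eqref{eq:single} on the second,
\begin{align*}
\mu_kN_kf_k(U)&=\int_0^{\mu_kN_k}m_{k,i}(U)\,dv\\
&\le\int_0^{\mu_kN_k}\big[f_j(U)+\Delta_{jk}(i)\big]dv+n\epsilon.
\end{align*}
By~\eqref{eq:fano} and $f_j(U_{k-1})\le f_j(U_j)$,
\begin{multline*}
n\tau_J\sum_k\mu_kR_k\\
\le\int_0^\infty\sum_{k\text{ active}}\big[f_j(U_j)-f_k(U_k)+\Delta_{jk}(i)\big]dv+n\epsilon.
\end{multline*}
For each $v$, the terms in $f$ telescope to a nonpositive number. Each level $l$ occurs at most once in the remaining sum, for the first active $k$ with $\lambda_k\ge l$. A block of rank $r$ contributes to that term only if $r\ge i$, and then
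\[
v\le\mu_k\min(N_k,r)\le\phi_l(r).
\]
The integral is thus at most the left side of~\eqref{eq:budget}. This proves (b).\hfill$\square$

\section{Proof of Proposition~\ref{prop:nec}}\label{app:nec}

Replace the set by a finite union of its translates along the first coordinate. It then contains, for each $v\in\C^q$ with $\|v\|\le1$, a disc
\[
\{(t,a(v)+tv):|t|\le1/2\},
\]
with $a(v)$ bounded. Let $\delta=\rho^{-1/2}$. Make $a$ constant on cells of side $\delta$, which moves the discs by $O(\delta)$.

Let $\mathcal N(t)$ count the $\delta$-cells met by $\{a(v)+tv:\|v\|\le1\}$. Always $\mathcal N(t)\le C((1+|t|)/\delta)^{2q}$. The dimension assumption gives
\[
\int_{|t|\le1/2}\mathcal N(t)\,dt\le\delta^{-2q+\beta}
\]
for some $\beta>0$ and all small $\delta$. Let $t$ be any fixed random variable with a positive density on $\C$ and $\E\log(1+|t|)<\infty$. By Markov's inequality, there is $\gamma>0$ such that, for large $\rho$,
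\begin{equation}\label{eq:gain}
\E\log\mathcal N(t)\le(q-2\gamma)\log\rho.
\end{equation}

Choose $m\ge9/\gamma$ and $T\ge mq+5$. In $q$ slots of the two short blocks send, respectively,
\[
\begin{bmatrix}z\\a(v)\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}z+u\\a(v)-v\end{bmatrix}.
\]
Use $m$ independent copies of this pattern. In the other $m'=T-mq$ slots send $\mb Z$ in the first block and $\mb Z+\mb e_1u'$ in the second. All data are uniform on unit balls, and the input is scaled to power $\rho$.

The rows $u,u'$ carry a common message, which both receivers decode first. Then receiver~1 decodes $\mb Z$, and receiver~2 decodes the pairs $(v,z)$. All DoF below are counted per frame.

Receiver~2 subtracts its two blocks. By Lemma~\ref{lem:dec} it gets $m'$ common DoF from $u'$. Given the common data it estimates $v$, and given $v$ it estimates $z$. This yields $2mq$ private DoF.

Suppose for the moment that receiver~1 knows its channels $(g_1,g_2)$ and $(g_1',g_2')$. Given the common data, it gets $2m'$ private DoF. Put $\alpha=g_2/g_1$, $\alpha'=g_2'/g_1'$ and $t=\alpha'/(\alpha-\alpha')$. Dividing its two outputs by $g_1$ and $g_1'$ and subtracting leaves
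\[
u-(\alpha-\alpha')\big(a(v)+tv\big)+\delta\cdot\text{noise}.
\]
Given the channels, this has entropy at least $h(u)=O(1)$. Given also $u$, its entropy is at most
\[
\E\log\mathcal N(t)-q\log\rho+O(1),
\]
as one sees by first specifying the cell of $a(v)+tv$. By~\eqref{eq:gain}, the $m$ copies give at least $m\gamma\ge9$ common DoF.

Withholding the channels lowers each of these two mutual informations by at most $I(\mb H_1;\Y_1|\X)\le4\log\rho+O(1)$. So a common message with $5$ DoF is decodable at both receivers. Assign it to either one. The total is at least
\[
5+(2m'-4)+2mq=2T+1
\]
DoF in $2T$ slots.\hfill$\square$

\end{document}
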